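\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{framed}
\usepackage{booktabs}
\usepackage[noline,noend,linesnumbered,ruled]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IDP}{\textnormal{\textsc{IDPP}}}
\newcommand{\DC}{\textnormal{\textsc{DC}}}
\newcommand{\HDC}{\textnormal{\textsc{HDC}}}
\newcommand{\DCE}{\textnormal{\textsc{DCE}}}
\newcommand{\CL}{\textnormal{\textsc{CL}}}
\DeclareMathOperator{\polylog}{polylog}

\newcommand{\Dynproblem}[4]{
\begin{framed}
\noindent\textbf{Problem:} #1

\noindent\textbf{Input:} #2

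\noindent\textbf{Update:} #3

\noindent\textbf{Query:} #4
\end{framed}}

\SetEndCharOfAlgoLine{}

\title{Incomplete Directed Perfect Phylogeny in Input-Sparsity Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Incomplete Directed Perfect Phylogeny (\IDP) problem, $n$ species are described by $m$ binary characters, some states are unknown, and we look for an evolutionary tree in which every character is gained once and never lost. Bernardini, Bonizzoni and Gawrychowski solved the problem in $\cO(nm)$ time, which is optimal if all $nm$ states are written down. When most states are unknown, or most are zero, an instance has a description of size $K$ far below $nm$. On such descriptions, the known methods lose at least a logarithmic factor.

We give a deterministic algorithm running in $\cO(K+\min\{n,m\}^{1+\eps})$ time, for any fixed $\eps>0$. This is never worse than $\cO(nm)$, and it is linear in the size of the description as soon as $K\geq\min\{n,m\}^{1+\eps}$. It follows that the consistency of $t$ rooted triplets can be decided in $\cO(t+n^{1+\eps})$ time, improving on the $\cO(t+n^{2}\log n)$ bound of Henzinger, King and Warnow. Our main tool is a deterministic decremental connectivity structure with $\cO(M+N^{1+\eps})$ total update time on any graph with $N$ vertices and $M$ edges. For general graphs, constant amortized time per edge deletion was previously achieved only with randomization.
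\end{abstract}

\section{Introduction}

In character-based phylogenetics, $n$ species are compared on $m$ traits, called characters, and the observations form an $n\times m$ matrix $\cA$. We consider binary characters, which a species either has (state $1$) or lacks (state $0$). The matrix admits a \emph{directed perfect phylogeny} if the species can be placed at the leaves of a rooted tree so that the species having any given character are exactly the leaves of a subtree. This can be tested in $\cO(nm)$ time~\cite{gusfield}, and even in time linear in the number of ones if only these are listed~\cite{agarwala}.

Observations are often incomplete, so that some entries of $\cA$ hold a third symbol, $?$. The Incomplete Directed Perfect Phylogeny problem (\IDP) of Pe'er et al.~\cite{peer} asks whether these entries can be filled in so that the matrix admits a directed perfect phylogeny, and if so, asks for the tree.

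We study \IDP{} when the input is given by lists. For every character we receive the species in state $1$, and \emph{either} the species in state $0$ \emph{or} those in state $?$. The choice may differ from one character to another. We write $K$ for $n+m$ plus the total length of the lists. Thus, up to the term $n+m$, we can take $K$ to be the number of known entries, or the number of nonzero entries, whichever is smaller.

\paragraph{Related work.}
Pe'er et al.~\cite{peer} reduced \IDP{} to maintaining the connected components of a bipartite graph from which characters are gradually removed, and obtained an $\tilde{\cO}(nm)$-time algorithm. Bernardini, Bonizzoni and Gawrychowski~\cite{bbg} designed a connectivity structure for these particular updates and reached $\cO(nm)$ time. To our knowledge, this is the best published bound. It cannot be improved for matrix input, but their structure takes $\Theta(nm)$ time even if the graph has few edges.

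To benefit from a short input, one can return to general connectivity structures. The table shows the total time they need to delete all $M$ edges of a graph with $N\leq M$ vertices. The first three also support insertions.

\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Structure} & \textbf{Total update time} & \textbf{Type}\\
\midrule
Holm et al.~\cite{hdt} & $\cO(M\log^{2}N)$ & deterministic\\
Wulff-Nilsen~\cite{wn} & $\cO(M\log^{2}N/\log\log N)$ & deterministic\\
Huang et al.~\cite{huang} & $\cO(M\log N(\log\log N)^{2})$ & Las Vegas\\
\midrule
Thorup~\cite{thorup} & $\cO(M\log(N^{2}/M)+N\polylog N)$ & Las Vegas\\
Aamand et al.~\cite{aamand} & $\cO(M+N\log^{7}N)$ & Monte Carlo\\
This paper & $\cO(M+N^{1+\eps})$ & deterministic\\
\bottomrule
\end{tabular}
\end{center}

Recent work on fully dynamic connectivity gives polylogarithmic worst-case bounds~\cite{mgy}, but no fully dynamic structure can achieve constant time per operation~\cite{pd}.

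Connectivity is only one of two obstacles. The algorithm of Pe'er et al.\ must also notice when a character becomes disconnected from the species that lack it. The standard method is to scan the smaller side whenever a component splits~\cite{es}, at a logarithmic cost per entry. With~\cite{wn}, this gives a deterministic algorithm running in $\cO(K\log^{2}K/\log\log K)$ time. With~\cite{aamand}, it gives a randomized one running in $\cO(K\log K+(n+m)\polylog K)$ time. The same scan causes the logarithm in Thorup's bound. Aamand et al.\ avoid it by arranging that only small cuts have to be listed, whereas in \IDP{} the cuts are dictated by the input.

An important special case is that of \emph{rooted triplets}. A triplet $ab|c$ demands a subtree containing $a$ and $b$ but not $c$, so it is a character with three known entries. Deciding whether $t$ triplets on $n$ species are consistent is the classical problem of Aho et al.~\cite{aho}. Henzinger et al.~\cite{hkw} solved it deterministically in $\cO(t+n^{2}\log n)$ time, and the structure of Holm et al.\ gives $\cO(n+t\log^{2}n)$ time~\cite{jnss}.

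\paragraph{Our results and techniques.}
We remove both obstacles, without randomization, on all but the sparsest inputs.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every fixed $\eps>0$, an instance of \IDP{} with $n$ species and $m$ characters, given by lists of size $K$, can be solved deterministically in $\cO(K+\min\{n,m\}^{1+\eps})$ time.
\end{restatable}

Since $K=\cO(nm)$, taking $\eps=1$ recovers the theorem of~\cite{bbg}. For $n=m$ and $K=n^{3/2}$, say, the earlier bounds are $\cO(n^{2})$ from~\cite{bbg} and a randomized $\cO(n^{3/2}\log n)$, while ours is $\cO(n^{3/2})$. Treating triplets as characters, we immediately obtain the following.

\begin{corollary}
For every fixed $\eps>0$, given $t$ rooted triplets on $n$ species, we can deterministically find a tree consistent with all of them, or report that none exists, in $\cO(t+n^{1+\eps})$ time.
\end{corollary}

Theorem~\ref{thm:main} rests on two data structures. The first supports edge insertions and deletions in constant time, and lists the edges leaving any vertex set in constant time per listed edge plus $\cO(N^{\eps})$ time per vertex of the set. It groups the vertices into blocks, and represents the edges from a vertex into a block by a single edge together with a path inside the block. The paths are handled recursively. The second data structure is the main technical contribution.

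\begin{restatable}{theorem}{dcthm}\label{thm:dc}
For every fixed $\eps>0$, the connected components of a graph with $N$ vertices and $M$ edges can be maintained under edge deletions deterministically in $\cO(M+N^{1+\eps})$ total time, with constant query time. The same holds for a hypergraph with $N$ vertices and size $M$, under removals of vertices from hyperedges.
\end{restatable}

Here we again replace stars by paths, which reduces the number of vertices in each subproblem. Repairing the paths requires insertions, but these never join different components. We show how a deletions-only structure can support such insertions if it may \emph{evict} a small fraction of the edges, whose effect is then tracked by a slower structure. Alternating the two reductions lowers the additive term from about $N^{2}$ to $N^{3/2}$, $N^{4/3}$, and so on.

Several ingredients have precedents. Hierarchical decompositions are used in sparsification~\cite{egin} and in~\cite{bbg}. Replacing a star by a path through its leaves is known as linearization in distributed computing~\cite{ors}. Supporting insertions with a collection of deletions-only structures goes back to~\cite{bs,hk}. Passing the edges of sparse cuts to a fully dynamic structure is the strategy of~\cite{thorup,aamand}, and~\cite{aamand} also recurses on contracted graphs; both papers find the cuts by random sampling.

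Our results are asymptotic. The hidden constants grow quickly with $1/\eps$ and, unlike~\cite{bbg}, we use the structure of Holm et al.\ as a black box. For $K=\min\{n,m\}^{1+o(1)}$ the earlier near-linear bounds remain better, and linear time remains open.

\paragraph{Paper organization.}
Section~\ref{sec:prel} recalls the algorithm of Pe'er et al.\ and reduces it to two data structure problems, cut listing and decremental connectivity. We solve the first in Section~\ref{sec:cl} and the second in Section~\ref{sec:dc}.

\section{Preliminaries}\label{sec:prel}

\paragraph{Basic definitions.}
We work on a RAM with words of logarithmic length. In running times, $\log x$ stands for $\max\{1,\log_{2}x\}$. Graphs may have parallel edges, loops are ignored, and an object to be deleted is specified by a pointer.

A \emph{hypergraph} is a family of \emph{hyperedges}, each a list of vertices with repetitions allowed. An element of such a list is an \emph{occurrence}, and the \emph{size} of the hypergraph is the number of occurrences. Its \emph{components} form the finest partition of the vertices in which every hyperedge lies within a class. We regard graphs and partitions as hypergraphs, and write $H\vee H'$ for the partition into components of the union of $H$ and $H'$.

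Let $S$ be the set of species and $C$ the set of characters. For $c\in C$ and $x\in\{0,1,?\}$, let $S_{x}(c)$ be the set of species in which $c$ has state $x$. We say that $c$ has \emph{type $0$} if the input lists $S_{1}(c)$ and $S_{0}(c)$, and \emph{type $?$} if it lists $S_{1}(c)$ and $S_{?}(c)$. A character with $S_{1}(c)=\emptyset$ can be completed with zeros, so we discard it. A \emph{phylogeny} is a rooted tree with leaf set $S$, together with a node $v_{c}$ for each $c\in C$, such that the set of leaves below $v_{c}$ contains $S_{1}(c)$ and is disjoint from $S_{0}(c)$. The task in \IDP{} is to output a phylogeny, which implicitly describes the completed matrix, or to report that there is none.

\paragraph{Previous solutions.}
Let $G(\cA)$ be the bipartite graph on $S\cup C$ in which each character $c$ is adjacent to $S_{1}(c)$. To \emph{deactivate} a character is to delete all of its edges. An active character $c$ is \emph{semiuniversal} if its current component contains no species of $S_{0}(c)$. Components only shrink, so a semiuniversal character stays semiuniversal until it is deactivated. Algorithm~\ref{alg:peer} is the procedure of Pe'er et al., written so that it handles one character at a time. We include their correctness argument in the form we need.

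\begin{algorithm}
\While{\textnormal{some character is active}}{
  \lIf{\textnormal{no active character is semiuniversal}}{\Return{\textnormal{\texttt{FALSE}}}}
  Choose a semiuniversal character $c$ and deactivate it\;
}
\Return{\textnormal{\texttt{TRUE}}}
\caption{The elimination procedure of Pe'er et al.~\cite{peer}.}
\label{alg:peer}
\end{algorithm}

\begin{lemma}[\cite{peer}]\label{lem:peer}
If Algorithm~\ref{alg:peer} returns \textnormal{\texttt{FALSE}}, there is no phylogeny. Otherwise, let $\Lambda(c)$ be the set of species in the component of $c$ just before its deactivation. There is a phylogeny in which the leaves below $v_{c}$ are $\Lambda(c)$, for every $c$.
\end{lemma}

\begin{proof}
Suppose that a phylogeny exists, and let $B(c)$ be the set of leaves below $v_{c}$. Among the active characters, choose $c$ with $B(c)$ maximal under inclusion. Any active $c'$ with a neighbour in $B(c)$ satisfies $B(c')\subseteq B(c)$, so all of its neighbours are in $B(c)$. Hence all species in the component of $c$ lie in $B(c)$, and $c$ is semiuniversal. This proves the first claim.

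For the second, $\Lambda(c)$ contains $S_{1}(c)$ and avoids $S_{0}(c)$. As components only split, any two of these sets are nested or disjoint, so they can be arranged in a tree.
\end{proof}

\paragraph{Preliminary results.}
We store partitions in the list-representation of~\cite{bbg}: each class has a doubly-linked list and a size, and each element points to its class and to its place in the list. A \emph{split} divides a class into two nonempty sides. It is \emph{reported} by listing its \emph{small side}, a side containing at most half of the class. Given a list of either side, we can find the small side and perform the split in time proportional to the length of the list. A user who receives a sequence of splits replays them one by one on a private copy of the partition.

We use the smaller-half argument in the following form. For a partition $P$, let $\Phi(P)=\sum_{D\in P}|D|\log_{2}|D|$.

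\begin{lemma}\label{lem:halving}
Consider a partition that always has at most $N$ elements and changes by splits and by additions of elements, to new or existing classes. An addition increases $\Phi$ by at most $\log_{2}N+2$, and a split decreases it by at least the size of the small side. In particular, the small sides have total size $\cO(N\log N)$.
\end{lemma}

\begin{proof}
Adding an element to a class of size $x\geq 1$ increases $\Phi$ by $\log_{2}(x+1)+x\log_{2}(1+1/x)\leq\log_{2}N+2$, and a new singleton contributes nothing. Each element contributes to $\Phi$ the logarithm of the size of its class. In a split no contribution grows, and those on the small side drop by at least $1$. Finally, $0\leq\Phi\leq N\log_{2}N$.
\end{proof}

The only external result we need is due to Holm et al.~\cite{hdt}: a spanning forest of an initially edgeless graph on $N$ vertices can be maintained deterministically in $\cO(\log^{2}N)$ amortized time per edge insertion or deletion, with $\cO(1)$ changes to the forest per update. We apply it to hypergraphs. Inserting an occurrence of $v$ into a hyperedge $e$ is \emph{safe} if $e$ is empty, or $v$ is a new vertex, or $v$ already belongs to the component containing $e$. Safe insertions do not merge components.

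\begin{lemma}\label{lem:slow}
Consider an initially empty hypergraph that always has at most $N$ vertices. Suppose that it undergoes $t$ insertions and removals of occurrences, and that all insertions are safe except within $q$ designated groups of consecutive insertions. In $\cO(t\log^{2}N+(q+1)N\log N)$ total time we can maintain, outside these groups, the list-representation of its components and report their splits.
\end{lemma}

\begin{proof}
Represent each hyperedge by the path through its occurrences, and keep the union of the paths in the structure of Holm et al. Multiplicities of parallel edges are stored in a balanced search tree. An insertion extends a path. To remove an occurrence, first join its two neighbours on the path, if both exist, and then delete its path edges. Outside the groups, the components therefore only gain new vertices and split.

When a deletion disconnects a tree of the forest, traverse the two resulting trees in alternation until one is exhausted. This finds the small side in time proportional to its size. After each group, rebuild the list-representation from the forest in $\cO(N)$ time. By Lemma~\ref{lem:halving}, the splits between two groups cost $\cO(N\log N)$.
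\end{proof}

We can now state the two problems to which we reduce \IDP.

\Dynproblem{$N$-\HDC{} (hypergraph decremental connectivity)}
{a hypergraph of size $M$ with at most $N$ vertices and no empty hyperedge.}
{remove an occurrence, and report the resulting splits of the components.}
{return the component of a given vertex.}

We write $N$-\DC{} for the analogous problem in which the input is a graph with $M$ edges and an update deletes an edge. In both problems we maintain a list-representation, so queries take constant time. The total update time includes preprocessing.

\Dynproblem{$N$-\CL{} (cut listing)}
{a graph with $N$ vertices and initially no edges.}
{insert or delete an edge.}
{given a nonempty vertex set $W$, list the edges with exactly one endpoint in $W$.}

\begin{lemma}\label{lem:bottleneck}
Let $N=\min\{n,m\}$. Suppose that $N$-\HDC{} can be solved in total time $f$ on hypergraphs of size at most $K$. Suppose also that $N$-\CL{} can be solved with $\cO(gN)$ initialization time, $\cO(1)$ update time and $\cO(g|W|+x)$ time for a query returning $x$ edges. Then \IDP{} can be solved in $\cO(K+f+N(g+\log N)\log N)$ time.
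\end{lemma}

\begin{proof}
Let $X$ be the smaller of $S$ and $C$, and let $Z$ be the other set. View the current neighbourhood of each $z\in Z$ as a hyperedge on $X$, and store the nonempty ones in the \HDC{} structure. Its components, which we call \emph{classes}, are the nonempty intersections of $X$ with the components of $G(\cA)$. The \emph{anchor} of a non-isolated $z\in Z$ is the first vertex on its adjacency list. We run Algorithm~\ref{alg:peer}, deleting the edges of each deactivated character one at a time.

\emph{Detecting separated pairs.} Every listed entry equal to $0$ or $?$ is a pair $(z,x)\in Z\times X$. Call it \emph{live} while $z$ and $x$ are connected in $G(\cA)$. The initially live pairs are found in $\cO(K)$ time. For each non-isolated $z$ we keep a \emph{chain}: a list consisting of its anchor followed by all $x$ such that $(z,x)$ is live. Each chain lies within one class. Consecutive elements of each chain are joined by an edge in one \CL{} structure on $X$.

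Consider the deletion of an edge $\{z,x\}$ of $G(\cA)$. If $z$ becomes isolated, all of its pairs die and we remove its chain. Otherwise, if $x$ was the anchor, we replace it in the chain by the new anchor, which for now is in the same class. We then update the \HDC{} structure and process its splits in order.

For a split with small side $W$, we query the \CL{} structure with $W$. The pairs that die correspond to the chain elements on the side opposite to their anchor. These elements form maximal runs. Every run is immediately preceded by a returned edge, and every returned edge borders a run. We can thus find all the runs and splice them out, and the number of returned edges is at most twice the number of dying pairs. A pair dies only once, so by Lemma~\ref{lem:halving} all this takes $\cO(K+gN\log N)$ time.

\emph{Finding semiuniversal characters.} We keep a queue of the semiuniversal characters, and bring it up to date at the start and after each deactivation. A character of type $0$ is semiuniversal exactly when it has no live pair, so a counter suffices.

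For a character $c$ of type $?$, let $a(c)$ be $|S_{1}(c)|$ plus the number of its live pairs. Let the \emph{home} of $c$ be $c$ itself if $X=C$, and its anchor if $X=S$. The home does not change while $c$ is active. For a class $D$, let $\sigma(D)$ be the number of species in the corresponding component. If the home of $c$ is in $D$, then $a(c)\leq\sigma(D)$, with equality exactly when $c$ is semiuniversal. If $X=S$, then $\sigma(D)=|D|$. Otherwise $\sigma(D)$ is the number of species anchored in $D$. With one counter per vertex, it is maintained in constant time per edge deletion and $\cO(|W|)$ time per split.

To detect equality we use \emph{bucket lists}, in which items with equal integer keys share a bucket and the nonempty buckets form a sorted doubly-linked list. Finding a maximum, removing an item and decreasing a key by one take constant time. Each $x\in X$ has a bucket list of the characters of type $?$ with home $x$ that have not yet been queued, keyed by $a(c)$. Let $\kappa(x)$ be its maximum key, or $0$ if it is empty. Each class has a bucket list of its vertices, keyed by $\kappa$. All these lists are initialized by counting sort in $\cO(K)$ time.

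The values $\kappa(x)$ never increase and initially sum to at most $K$, so we can afford to lower them in unit steps. At a split we remove and sort the vertices of the small side, for $\cO(N\log^{2}N)$ time overall. We inspect all classes at the start, and after each deactivation we inspect those that resulted from a split or whose value of $\sigma$ changed. As long as the maximum key of an inspected class $D$ is positive and equal to $\sigma(D)$, we move a character attaining it to the queue. No character is missed, since a character becomes semiuniversal only when its component loses a species.

\emph{Building the tree.} If the algorithm returns \texttt{TRUE}, we reactivate the characters in reverse order. We keep one rooted tree for each component containing a species, starting from $n$ single leaves. On reactivating $c$, we create a node $v_{c}$ whose children are the roots of the distinct trees containing species of $S_{1}(c)$. The leaves below $v_{c}$ are exactly $\Lambda(c)$. At the end we add a common root, and obtain a phylogeny by Lemma~\ref{lem:peer}.

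To find components in constant time, we label the vertices of $X$ explicitly, and at each union relabel the part with fewer such vertices. A non-isolated vertex of $Z$ finds its component through any neighbour. This takes $\cO(K+N\log N)$ time.
\end{proof}

\section{$N$-CL in $\cO(1)$ Time per Update and $\cO(N^{\eps}|W|+x)$ per Query}\label{sec:cl}

Say that an edge \emph{crosses} $W$ if exactly one of its endpoints is in $W$. The solution relies on a parity observation: exactly one of two edges $\{u,v\}$ and $\{u,v'\}$ crosses $W$ if and only if the pair $\{v,v'\}$ does. Given a list of edges at $u$, we can therefore recover its crossing edges from the status of the first edge and of the pairs of consecutive neighbours. If the neighbours come from a small block of vertices, these pairs form a smaller instance of the same problem.

\begin{lemma}\label{lem:cl}
For every fixed $\eps>0$, $N$-\CL{} can be solved deterministically with $\cO(N^{1+\eps})$ initialization time, $\cO(1)$ update time and $\cO(N^{\eps}|W|+x)$ time for a query returning $x$ edges.
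\end{lemma}

\begin{proof}
Let $k=\lceil 1/\eps\rceil$ and $r=\lceil N^{1/k}\rceil$, so that $r=\cO(N^{\eps})$ and $N\leq r^{k}=\cO(N)$. For $j=0,\ldots,k$ we construct a structure for $r^{j}$ vertices with initialization time $\cO(r^{j+1})$, update time $\cO(1)$ and query time $\cO(r|W|+x)$, where the constants depend on $j$. For $j=0$ there is nothing to store.

For $j\geq 1$, divide the vertices into $r$ blocks of size $r^{j-1}$, and create a structure for each block by induction. Orient every edge arbitrarily. For each vertex $u$ and block $Y$, keep a doubly-linked list $E(u,Y)$ of the edges with tail $u$ and head in $Y$. For every two consecutive edges of this list, store a \emph{link} between their heads as an edge in the structure of $Y$, with pointers between the link and the two edges. The first edge of a list is its \emph{leader}. Every vertex keeps a doubly-linked list of the leaders of which it is the head.

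Initialization creates $r^{j+1}$ empty lists and $r$ smaller structures. An insertion appends an edge to a list and adds at most one link. A deletion removes at most two links, adds at most one, and possibly changes a leader. Hence updates take constant time.

Consider a query $W$ crossed by $x$ edges. We mark the vertices of $W$ and inspect all leaders with an endpoint in $W$. At most $r|W|$ of them have their tail in $W$, and all the others cross $W$, so this takes $\cO(r|W|+x)$ time. Next, for each block $Y$ meeting $W$, we query its structure with $W\cap Y$. By the parity observation, a link is returned if and only if exactly one of its two edges crosses $W$. Each edge takes part in at most two links, so at most $2x$ links are returned. These queries thus take $\cO(r|W|+x)$ time together.

The crossing edges of a list form maximal runs. Each run starts either at a crossing leader or just after a returned link. We therefore know the beginning of every run, and can output the runs in $\cO(x)$ further time.
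\end{proof}

\section{$N$-HDC in $\cO(M+N^{1+\eps})$ Total Update Time and $\cO(1)$ per Query}\label{sec:dc}

We would like to apply the same recursion to connectivity. However, deleting an edge from the middle of a list inserts a link, so the smaller instances are no longer decremental. We introduce an intermediate problem that permits such insertions and, in exchange, lets the data structure remove some edges on its own initiative.

\Dynproblem{$N$-\DCE{} (decremental connectivity with evictions)}
{a graph $G$, initially without vertices and never with more than $N$, and two partitions $R$ and $Q$ of its vertices. The classes of $R$ are called \emph{bundles}.}
{a nonempty batch of operations, applied in order, of the following kinds:
\begin{enumerate}[(i)]
\item add a new bundle of new vertices, placing it in an existing or a new class of $Q$;
\item split a bundle, given the small side;
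\item insert an edge whose endpoints are in the same class of $Q$;
\item delete an edge.
\end{enumerate}
After the batch, the structure may \emph{evict} edges, that is, report them and remove them from $G$. It must then perform and report splits of $Q$ after which $Q=R\vee G$.}
{return the class of $Q$ containing a given vertex.}

Every bundle and every edge always lies within a class of $Q$, so splits do suffice to restore $Q=R\vee G$. Bundles represent connections that cannot be evicted. They are needed only for the recursion in Lemma~\ref{lem:evict}.

For $\alpha>0$, we say that \DC{} \emph{has exponent} $\alpha$ if $N$-\DC{} can be solved deterministically in $\cO(M+N^{1+\alpha})$ total time. We say that \DCE{} \emph{has exponent} $\beta>0$ if $N$-\DCE{} can be solved deterministically so that any sequence of batches with $U$ edge insertions takes $\cO(U+N^{1+\beta})$ time and causes $\cO(U/\log^{3}N+N^{1+\beta})$ evictions. We give a reduction in each direction. The first one lowers the exponent.

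\begin{lemma}\label{lem:blocks}
Suppose that \DCE{} has exponent $\beta$, and let $r$ be an integer with $1\leq r\leq N^{\beta/(1+\beta)}$. Then $N$-\HDC{} on a hypergraph with $h$ hyperedges can be solved deterministically in total time
\[
\cO\Bigl(M+\bigl(h(r-1)+N(N/r)^{\beta}\bigr)\log^{3}N\Bigr).
\]
\end{lemma}

\begin{proof}
Let $H$ be the hypergraph. Divide its vertices into at most $r$ blocks of size at most $b=\lceil N/r\rceil$. The bound on $r$ gives $\log b=\Theta(\log N)$.

We keep the occurrences of each hyperedge in lists called \emph{pieces}. Initially a hyperedge has one piece for each block that it meets; these are computed by bucket sort. Consecutive occurrences in a piece are joined by a \emph{link}. The links within each block are the edges of a $b$-\DCE{} structure in which all bundles are singletons. Its first batch places all vertices of the block in one class and inserts the links. Whenever a link is evicted, we cut its piece in two at that link. The record of a piece is kept at its first occurrence, so a cut takes constant time.

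Let $Q$ be the union of the partitions maintained for the blocks. Between updates, each piece lies within a class of $Q$. Each class of $Q$ is connected by links, and hence lies within a component of $H$. Call a hyperedge \emph{broken} if it has ever had more than one piece, and call the pieces of broken hyperedges \emph{visible}. An unbroken hyperedge keeps a pointer to its only piece. Each vertex keeps a list of the visible pieces that start with one of its occurrences.

We store an auxiliary hypergraph $H^{*}$ using Lemma~\ref{lem:slow}. For each class $D$ of $Q$, it has an extra vertex $y_{D}$ and a hyperedge $D\cup\{y_{D}\}$. For each broken hyperedge $e$, it has a hyperedge $e^{*}$ with one occurrence per nonempty piece of $e$, namely $y_{D}$ for the class $D$ containing the piece. An unbroken hyperedge lies within a class of $Q$, so the components of $H^{*}$, restricted to the original vertices, are those of $H$. We obtain the splits for $H$ by restricting the splits for $H^{*}$ and dropping those with an empty side.

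The hypergraph $H^{*}$ has at most $2N$ vertices. We build it by one group of insertions, once the first batches have been processed. Afterwards, an occurrence is removed from $H$ in three steps.
\begin{enumerate}
\item Splice it out of its piece. This deletes at most two links and inserts at most one, within a class of $Q$. Submit these operations, if any, as a batch. If a visible piece becomes empty, remove its occurrence from $H^{*}$.
\item For each evicted link, cut its piece. Let $e$ be the hyperedge of the piece, and let $D$ be its class before the splits of this batch. If $e$ was already broken, add one more occurrence of $y_{D}$ to $e^{*}$. Otherwise create $e^{*}$ with two occurrences of $y_{D}$.
\item Process the reported splits in order. Let $D$ be split with small side $W$; the other side inherits $y_{D}$. Create a temporary hyperedge containing $y_{D}$ and a new vertex $y_{W}$. Create the hyperedge $W\cup\{y_{W}\}$, and remove $W$ from the hyperedge of $D$. For each visible piece starting in $W$, insert $y_{W}$ into the corresponding $e^{*}$ and remove the piece's occurrence of $y_{D}$. Finally, empty the temporary hyperedge.
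\end{enumerate}
After Step~2, each piece lies within a class of the final partition. In Step~3 its first occurrence therefore determines its side, and $H^{*}$ is updated correctly. All insertions in these steps are safe.

At most $2M$ links are ever inserted. Since $rb^{1+\beta}=\cO(N(N/r)^{\beta})$, the \DCE{} structures take $\cO(M+N(N/r)^{\beta})$ time, and the number of evictions is
\[
z=\cO\bigl(M/\log^{3}N+N(N/r)^{\beta}\bigr).
\]
A broken hyperedge with $p$ pieces in total accounts for $p-1\geq p/2$ initial divisions and evictions. Thus at most $2(h(r-1)+z)$ visible pieces are ever created. Step~3 handles a vertex or a visible piece only when the size of its class is at least halved, which happens at most $\log N$ times. Hence $H^{*}$ undergoes $\cO((N+h(r-1)+z)\log N)$ operations, and Lemma~\ref{lem:slow} gives the claimed bound.
\end{proof}

The second reduction raises the exponent by an arbitrarily small amount. We collect inserted edges in a buffer until there are enough of them to pay for a new \DC{} structure. The difficulty is to account for the buffered edges in the meantime. As long as few vertices depend on them for their connectivity, we contract the other vertices and recurse on a much smaller graph. If many vertices come to depend on them, we evict the whole buffer. This refines $Q$ so much that it can happen only rarely.

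\begin{lemma}\label{lem:evict}
If \DC{} has exponent $\alpha$, then \DCE{} has exponent $\alpha+\delta$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Fix an integer $k>1/\delta$. Assume $N\geq 2$, and set
\[
s=\lceil N^{1/k}\rceil,\qquad L=\lceil\log N\rceil,\qquad A=\lceil N^{\alpha}\rceil.
\]
For $j=0,\ldots,k$, let
\[
N_{j}=s^{j},\qquad T_{j}=AL^{4j}N_{j},\qquad F_{j}=sLT_{j}.
\]
Then $N\leq N_{k}=\cO(N)$, and $F_{j-1}=T_{j}/L^{3}$ for $j\geq1$. By induction on $j$ we construct an $N_{j}$-\DCE{} structure that, for $U$ edge insertions, has
\begin{equation}\label{eq:claim}
\text{total time }\cO(U+F_{j})\quad\text{and}\quad\cO(U/L^{3}+F_{j})\text{ evictions}.
\end{equation}
The constants may depend on $j$, $k$ and $\alpha$. This suffices, since $F_{k}=\cO(N^{1+\alpha+1/k}L^{4k+1})=\cO(N^{1+\alpha+\delta})$. The case $j=0$ is trivial, so let $j\geq1$.

\emph{Stores and the buffer.} An inserted edge goes to the \emph{buffer}, which is kept as adjacency lists. From time to time we turn the whole buffer into a \emph{store}, which is a \DC{} structure on the vertices existing at that moment. An edge stays in its store until the user deletes it. Let $P$ be the partition into components of the bundles and the stored edges. It refines $Q$.

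We maintain $P$ by applying Lemma~\ref{lem:slow} to the hypergraph whose hyperedges are the bundles and the components of all stores. When one of these splits, we create a hyperedge for the small side and then remove that side from the old hyperedge. These insertions are safe, as are those creating a new bundle. Each new store contributes one group of insertions.

\emph{Phases.} The execution is divided into phases. At the start of a phase the buffer is empty and $P=Q$, and we call each class a \emph{core}. Stores are created only at the end of a phase. Until then, $P$ changes only by splits and by the arrival of new bundles as new classes. When a core splits in $P$, the vertices on the small side become \emph{stray}, and the other side remains the core. Vertices added during the phase are stray as well. Thus each class of $P$ is a core or consists of stray vertices, and each class of $Q$ contains at most one core.

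A core is \emph{asleep} until it loses a vertex or a new bundle is placed in its class of $Q$, and \emph{awake} from then on. A sleeping core is a whole class of $Q$. Each awakening comes with at least one new stray vertex, so there are no more awake cores than stray vertices.

\emph{The contracted instance.} In each phase we use a fresh $N_{j-1}$-\DCE{} structure, called the \emph{child}, on the following instance. Its vertices are the stray vertices and the awake cores. Its bundles are the stray classes of $P$, together with a singleton for each awake core. Every buffered edge with a stray endpoint has an \emph{image} in the child, obtained by replacing a non-stray endpoint, if any, with its core. This core is awake, because it shares a class of $Q$ with a stray vertex. Every other buffered edge lies inside a core and has no image. The classes of the child correspond to the classes of $Q$ other than the sleeping cores.

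While applying a batch, we record operations for the child as follows.
\begin{itemize}
\item When a core awakes, add it as a singleton bundle in a new class. This precedes the operations for the event that woke it.
\item When the user adds a bundle, add it to the corresponding existing or new class.
\item When a stray class of $P$ splits, split the corresponding bundle.
\item When a core splits with small side $W$, add $W$ as a new bundle in the class of the core. For every buffered edge incident to $W$, delete its old image, if any, and insert the new one.
\item When an edge enters or is deleted from the buffer, insert or delete its image, if any.
\end{itemize}
These operations are legal, because the endpoints of a buffered edge are in one class of $Q$, so those of its image are in one class of the child. A vertex becomes stray at most once per phase. Hence each edge receives at most two images.

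\emph{Finishing a batch.} We take the first of the following actions that applies.
\begin{enumerate}[(a)]
\item If the buffer has at least $T_{j}$ edges, turn it into a store and end the phase.
\item If there are more than $N_{j}/(2s)$ stray vertices, evict all buffered edges and end the phase.
\item Submit the recorded operations, if any, to the child as one batch. Evict the edges whose images it evicts, and apply to $Q$ the splits that it reports, with the cores expanded.
\end{enumerate}
After (a) or (b) the buffer is empty, so $P=R\vee G$. We discard the child and refine $Q$ to $P$. To do this, from each class of $Q$ we split off all of its classes of $P$ but a largest one, in $\cO(N_{j})$ total time.

In case (c) the child has at most $2\cdot N_{j}/(2s)=N_{j-1}$ vertices, as required. The partition $R\vee G$ is obtained from $P$ by adding the buffered edges. Contracting the cores, which are classes of $P$, does not affect connectivity, and no buffered edge leaves a sleeping core. So the correctness of the child gives $Q=R\vee G$. To translate a split of the child, we enumerate its two sides in alternation, expanding a core through its list, until one side is exhausted. This finds the small side in $Q$ in time proportional to its size.

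\emph{The number of phases.} Each inserted edge leaves the buffer at most once, so at most $U/T_{j}$ phases end with (a). Consider a phase that ends with (b). Suppose that $y$ vertices were added during the phase and $x$ older vertices became stray, so that $x+y>N_{j}/(2s)$. At its end we have $Q=P$. The class of every older vertex is then a subset of its class at the start of the phase, and for a stray one it is at most half as large. Therefore $\Phi(Q)$ changes over this phase by at most $y\log_{2}N_{j}-x$.

Over any other phase, $\Phi(Q)$ increases by at most $\log_{2}N_{j}+2$ per added vertex, by Lemma~\ref{lem:halving}. It starts at zero and is never negative, and at most $N_{j}$ vertices are ever added. Hence the values $x+y$ sum to $\cO(N_{j}L)$ over the phases ending with (b), and there are $\cO(sL)$ such phases. The total number of phases is
\[
p\leq U/T_{j}+\cO(sL),\qquad\text{so that}\qquad pT_{j}=\cO(U+F_{j}).
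\]

\emph{Evictions.} Each action (b) evicts fewer than $T_{j}$ edges, for a total of $\cO(sLT_{j})=\cO(F_{j})$. The children receive at most $2U$ insertions altogether. By induction, the number of edges they evict is
\[
\cO(U/L^{3}+pF_{j-1})=\cO(U/L^{3}+pT_{j}/L^{3})=\cO(U/L^{3}+F_{j}).
\]

\emph{Time.} The children take $\cO(U+pF_{j-1})$ time, and handling buffered edges and their images takes $\cO(U)$. There are at most $p$ stores, with at most $U$ edges in total, so their \DC{} structures take $\cO(U+pAN_{j})$ time.

By Lemma~\ref{lem:halving}, each store causes $\cO(N_{j}L)$ operations in the structure maintaining $P$ over its entire lifetime, and so do all the bundles together. Maintaining $P$ thus takes $\cO(pN_{j}L^{3})$ time. By the same lemma, all remaining work on the partitions takes $\cO(N_{j}L)$ time per phase. Since $j\geq1$, each of $F_{j-1}$, $AN_{j}$ and $N_{j}L^{3}$ is at most $T_{j}$. The total time is therefore $\cO(U+pT_{j})=\cO(U+F_{j})$, which proves~\eqref{eq:claim}.
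\end{proof}

It remains to alternate the two reductions.

\dcthm*

\begin{proof}
We show by induction on $i\geq1$ that \DC{} has every exponent greater than $1/i$.

For $i=1$, group parallel edges by bucket sort and keep a counter for each group. Store the at most $N^{2}$ distinct edges using Lemma~\ref{lem:slow}, and remove one when its counter reaches zero. This takes $\cO(M+N^{2}\log^{2}N)$ time.

Assume the claim for $i$. By Lemma~\ref{lem:evict}, \DCE{} has every exponent $\beta>1/i$. Given a graph, orient its edges arbitrarily. For each vertex $u$, form a hyperedge consisting of $u$ and one occurrence of the head of each edge leaving $u$. This hypergraph has at most $N$ hyperedges, size at most $M+N$, and the same components as the graph. Deleting an edge amounts to removing an occurrence. Lemma~\ref{lem:blocks} with $r=\lfloor N^{\beta/(1+\beta)}\rfloor$ gives total time
\[
\cO\bigl(M+N^{1+\beta/(1+\beta)}\log^{3}N\bigr).
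\]
As $\beta$ tends to $1/i$, the ratio $\beta/(1+\beta)$ tends to $1/(i+1)$. This completes the induction and proves the theorem for graphs.

By Lemma~\ref{lem:evict} once more, \DCE{} has exponent $\eps/2$. Lemma~\ref{lem:blocks} with $r=1$ then solves $N$-\HDC{} in $\cO(M+N^{1+\eps/2}\log^{3}N)=\cO(M+N^{1+\eps})$ time, for any number of hyperedges.
\end{proof}

Let $N=\min\{n,m\}$. By Theorem~\ref{thm:dc} and Lemma~\ref{lem:cl}, we can apply Lemma~\ref{lem:bottleneck} with $f=\cO(K+N^{1+\eps})$ and $g=N^{\eps/2}$. This proves our main result.

\mainthm*

\begin{thebibliography}{99}

\bibitem{aamand}
A.~Aamand, A.~Karczmarz, J.~{\L}\k{a}cki, N.~Parotsidis, P.~M.~R. Rasmussen, and M.~Thorup.
Optimal decremental connectivity in non-sparse graphs.
In \emph{ICALP}, 2023. arXiv:2111.09376.

\bibitem{agarwala}
R.~Agarwala, D.~Fern{\'a}ndez-Baca, and G.~Slutzki.
Fast algorithms for inferring evolutionary trees.
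\emph{J. Comput. Biol.}, 2(3), 1995.

\bibitem{aho}
A.~V. Aho, Y.~Sagiv, T.~G. Szymanski, and J.~D. Ullman.
Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions.
\emph{SIAM J. Comput.}, 10(3):405--421, 1981.

\bibitem{bs}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{J. Algorithms}, 1(4):301--358, 1980.

\bibitem{bbg}
G.~Bernardini, P.~Bonizzoni, and P.~Gawrychowski.
Incomplete directed perfect phylogeny in linear time.
In \emph{WADS}, 2021. arXiv:2010.05644.

\bibitem{egin}
D.~Eppstein, Z.~Galil, G.~F. Italiano, and A.~Nissenzweig.
Sparsification: a technique for speeding up dynamic graph algorithms.
\emph{J. ACM}, 44(5):669--696, 1997.

\bibitem{es}
S.~Even and Y.~Shiloach.
An on-line edge-deletion problem.
\emph{J. ACM}, 28(1):1--4, 1981.

\bibitem{gusfield}
D.~Gusfield.
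Efficient algorithms for inferring evolutionary trees.
\emph{Networks}, 21(1):19--28, 1991.

\bibitem{hk}
M.~R. Henzinger and V.~King.
Maintaining minimum spanning trees in dynamic graphs.
In \emph{ICALP}, 1997.

\bibitem{hkw}
M.~R. Henzinger, V.~King, and T.~Warnow.
Constructing a tree from homeomorphic subtrees, with applications to computational evolutionary biology.
\emph{Algorithmica}, 24(1):1--13, 1999.

\bibitem{hdt}
J.~Holm, K.~de~Lichtenberg, and M.~Thorup.
Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity.
\emph{J. ACM}, 48(4):723--760, 2001.

\bibitem{huang}
S.-E. Huang, D.~Huang, T.~Kopelowitz, S.~Pettie, and M.~Thorup.
Fully dynamic connectivity in $O(\log n(\log\log n)^{2})$ amortized expected time.
\emph{TheoretiCS}, 2, 2023. arXiv:1609.05867.

\bibitem{jnss}
J.~Jansson, J.~H.-K. Ng, K.~Sadakane, and W.-K. Sung.
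Rooted maximum agreement supertrees.
\emph{Algorithmica}, 43(4):293--307, 2005.

\bibitem{mgy}
S.~Meierhans, M.~Probst Gutenberg, and Y.-C. Yeh.
Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time.
arXiv:2610.00491, 2026.

\bibitem{ors}
M.~Onus, A.~Richa, and C.~Scheideler.
Linearization: Locally self-stabilizing sorting in graphs.
In \emph{ALENEX}, 2007.

\bibitem{pd}
M.~P\u{a}tra\c{s}cu and E.~D. Demaine.
Logarithmic lower bounds in the cell-probe model.
\emph{SIAM J. Comput.}, 35(4):932--963, 2006.

\bibitem{peer}
I.~Pe'er, T.~Pupko, R.~Shamir, and R.~Sharan.
Incomplete directed perfect phylogeny.
\emph{SIAM J. Comput.}, 33(3):590--607, 2004.

\bibitem{thorup}
M.~Thorup.
Decremental dynamic connectivity.
\emph{J. Algorithms}, 33(2):229--243, 1999.

\bibitem{wn}
C.~Wulff-Nilsen.
Faster deterministic fully-dynamic graph connectivity.
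In \emph{SODA}, 2013. arXiv:1209.5608.

\end{thebibliography}

\end{document}
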